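\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}\newcommand{\OO}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\Spec}{Spec}
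\title{Dynamics of Projective Bundles in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study surjective endomorphisms of a projective bundle $\PP(\E)$ over a normal projective variety in characteristic $p$, allowing wild and inseparable maps. First, if the degree on the fibres is not a power of $p$, then $\E$ splits on a finite cover of the base, and on the base itself when this is toric. Second, whatever the degree on the fibres, the dynamical degree equals that of the base map unless $\PP(\E)$ is trivial on a finite cover. Hence the Kawaguchi--Silverman conjecture passes from the base to $\PP(\E)$ over every global field. Third, we determine all projective bundles over smooth projective toric varieties having an endomorphism whose degree is not a power of $p$. Examples show that the splitting theorem is sharp.
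\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, non-invertible surjective endomorphisms are rare, and they strongly constrain the varieties that carry them. In positive characteristic they are plentiful: every variety over a finite field has a Frobenius endomorphism, and this can sometimes be deformed to a separable map. We show that for projective bundles one integer separates these two kinds of behaviour.

We work over an algebraically closed field $k$ of characteristic exponent $p$. Thus $p=1$ in characteristic zero, and $1$ always counts as a power of $p$. Let $X$ be a normal projective variety of positive dimension and $\E$ a vector bundle of rank $r\geq2$ on $X$. After iteration, a surjective endomorphism $\psi$ of $\PP(\E)$ fits into a diagram
\begin{equation}\label{eq:dagger}
\begin{tikzcd}
\PP(\E)\arrow[r,"\psi"]\arrow[d,"\pi"']&\PP(\E)\arrow[d,"\pi"]\\
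X\arrow[r,"\varphi"]&X.
\end{tikzcd}\tag{$\dagger$}
\end{equation}
Following \cite{GNZ}, we then call $\psi$ \emph{based}. Its \emph{relative degree} $d$ is the degree of the polynomials defining it on the fibres.

Most earlier work is in characteristic zero. Amerik \cite{A} proved that if $r=2$ and $d>1$, then $\E$ \emph{splits}, that is, is a sum of line bundles, after a finite base change. Amerik and Kuznetsova \cite{AK} proved splitting in every rank when $X$ is simply connected and all line bundles on $X$ have vanishing $H^1$. They raised the problem of treating all toric bases. Gonz\'alez-Anaya, Nasserden and Zotine \cite{GNZ} studied the case where $X$ is smooth toric and both $\E$ and $\varphi$ are equivariant. They showed that the dynamical degrees satisfy $\lambda_1(\psi)=\lambda_1(\varphi)$ unless $\E\cong L^{\oplus r}$, and deduced the Kawaguchi--Silverman conjecture for $\psi$. They also showed that $\psi$ is an automorphism if $\E$ is the tangent or cotangent bundle and $X\not\cong(\PP^1)^n$.

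We remove the equivariance hypotheses and the restriction on the characteristic, and in the first two theorems we allow any base. The case $p=1$ is included because the proofs are uniform, but our concern is $p>1$. A \emph{finite cover} is a finite surjective morphism from a normal variety. We write $\Fr$ for the absolute Frobenius, which is the identity if $p=1$.

\begin{theorem}\label{thm:split}
The following are equivalent.
\begin{enumerate}
\item There are a vector bundle $\F$ of rank $r$ and a finite morphism $\PP(\E)\to\PP(\F)$ over $X$ whose relative degree $d$ is not a power of $p$.
\item The bundle $\E$ splits on a finite cover of $X$.
\end{enumerate}
If (1) holds with $d$ prime to $p$, then some $\Fr^{e*}\E$ splits on a finite \'etale cover.

Suppose that $X$ is toric, or that $X$ is smooth, separably rationally connected and, if $p>1$, globally $F$-regular. Then (1) and (2) hold if and only if $\E$ splits on $X$.
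\end{theorem}

The theorem applies to \eqref{eq:dagger} with $\F=\varphi^*\E$, and it is sharp already for endomorphisms. A non-split bundle on a toric surface can have a \emph{separable} endomorphism of relative degree $p$ (Example~\ref{ex:AS}). When $p$ divides $d$, \'etale covers and Frobenius pullbacks together need not split $\E$ (Example~\ref{ex:Kummer}). When $d$ is prime to $p$, the Frobenius pullback cannot be omitted (Example~\ref{ex:ss}).

Our second result has no hypothesis on $d$. A bundle is \emph{projectively trivial} if it has the form $L^{\oplus r}$.

\begin{theorem}\label{thm:degree}
For every diagram \eqref{eq:dagger}, either $\lambda_1(\psi)=\lambda_1(\varphi)$ or $\E$ becomes projectively trivial on a finite cover of $X$. If $X$ is toric, then in the second case $\E$ is itself projectively trivial.
\end{theorem}

Related triviality results for $\varphi=\mathrm{id}$ are due to Amerik \cite{A} over $\mathbb C$, and to Petsche--Szpiro--Tepper \cite{PST} over curves in any characteristic.

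Now let $k$ be the algebraic closure of a global field. The Kawaguchi--Silverman conjecture \cite{KS} predicts that a point $P$ with Zariski dense orbit has arithmetic degree $\lim_n h(\psi^n(P))^{1/n}$ equal to $\lambda_1(\psi)$. Here $h\geq1$ is an ample height.

\begin{corollary}\label{cor:KSC}
Over $\overline\Q$ or $\overline{\mathbb F_p(t)}$, the Kawaguchi--Silverman conjecture for $\varphi$ implies the conjecture for $\psi$. It holds for every surjective endomorphism of every projective bundle over a projective toric variety.
\end{corollary}

Besides \cite{GNZ}, earlier cases over $\overline\Q$ include bundles over curves \cite{LS,NZ} and over Fano manifolds of Picard number one \cite{LM}.

Our third result concerns the total degree of an endomorphism, rather than its relative degree.

\begin{theorem}\label{thm:toric}
Let $X$ be a smooth projective toric variety and $\E$ any vector bundle on $X$. Then $\PP(\E)$ has a surjective endomorphism whose degree is not a power of $p$ if and only if one of the following holds.
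\begin{enumerate}
\item The bundle $\E$ splits.
\item There is a toric decomposition $X=X'\times X''$ with $\dim X''>0$ such that $\E$ is, up to a twist by a line bundle, pulled back from $X'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tangent}
Let $X$ be a smooth projective toric variety of dimension $n\geq2$, with fan in the lattice $N$, and let $\E$ be $T_X$ or $\Omega_X$. Then $\PP(\E)$ has a surjective endomorphism whose degree is not a power of $p$ if and only if the primitive ray generators lie on $n$ lines through the origin in $N\otimes k$.
\end{corollary}

In characteristic zero this condition means $X\cong(\PP^1)^n$. In positive characteristic there are more cases, such as the Hirzebruch surfaces whose index is divisible by $p$.

As in \cite{A,AK}, we start from the fact that finite maps of projective spaces form an affine variety. For $p>1$ the stabilizers of such maps may be non-reduced or contain unipotent elements, and \'etale slices \cite{Lu,BR} need not exist. We use instead a slice defined on a finite cover, and we show that a stabilizer can contain an image of $\mathrm{SL}_2$ only if $d$ is a power of $p$. For those remaining degrees, Theorem~\ref{thm:degree} rests on a dynamical version of the theorem of Lange and Stuhler \cite{LSt}.

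Section~2 collects background. Section~3 proves the equivalence in Theorem~\ref{thm:split}, and Section~4 proves the rest of that theorem and gives the examples. Section~5 treats dynamical and arithmetic degrees. Section~6 proves Theorem~\ref{thm:toric} and Corollary~\ref{cor:tangent}.

\section{Background}

\subsection{Dynamics}
We put $\PP(\E)=\operatorname{Proj}\Sym\E$. A surjective endomorphism of a projective variety is finite and acts invertibly on $N^1$. Its dynamical degree $\lambda_1$ is the spectral radius of this action. It is unchanged when the endomorphism is lifted to a finite cover.

\begin{definition}
Let $\E$ and $\F$ have the same rank. A \emph{system of degree $d$} is a map $\theta\colon\F\to\Sym^d\E$ such that, for each $x\in X$, the induced homogeneous map $f_x\colon\E_x^\vee\to\F_x^\vee$ vanishes only at the origin.
\end{definition}

Each $f_x$ is then finite and surjective. After twisting $\F$ by a line bundle, a finite morphism $\PP(\E)\to\PP(\F)$ over $X$ is given by a system, and every system gives such a morphism. In particular a based map gives a system with $\F$ a twist of $\varphi^*\E$.

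The condition on $f_x$ is the non-vanishing of the resultant. For linear maps $A$ and $B$ we have
\begin{equation}\label{eq:res}
\Res(B\circ f\circ A)=\det(B)^{d^{r-1}}\det(A)^{d^r}\Res(f).
\end{equation}
Hence $\det\F\otimes(\det\E)^{-d}$ is torsion for every system. Set
\[
\xi=\OO_{\PP(\E)}(r)\otimes\pi^*(\det\E)^{-1}.
\]
For a based map, $\psi^*\xi=\OO(rd)\otimes\pi^*(\det\F)^{-1}$. Since $\xi$ and $\pi^*N^1(X)$ span $N^1(\PP(\E))$, we obtain
\begin{equation}\label{eq:xi}
\psi^*\xi\sim_\Q d\xi,\qquad\lambda_1(\psi)=\max\{d,\lambda_1(\varphi)\}.
\end{equation}

The next lemma is known \cite{A,LS}. We include a proof valid in every characteristic.

\begin{lemma}\label{lem:based}
Every surjective endomorphism $\psi$ of $\PP(\E)$ has a based iterate.
\end{lemma}
\begin{proof}
The top self-intersection form on $N^1(\PP(\E))$ vanishes on only finitely many hyperplanes, and $\psi^*$ permutes them. One of them is $\pi^*N^1(X)$. If $\psi^m$ preserves it, then $\pi\circ\psi^m$ contracts every fibre of $\pi$, and so factors through $\pi$.
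\end{proof}

\subsection{Bundles on finite covers}
Let $\G$ be a bundle of rank $r$ on a projective variety, and let $A=\End(\G)$. Elements of $A$ have constant characteristic polynomials. Therefore $\G$ splits if and only if some element of $A$ has $r$ distinct eigenvalues. Elements congruent modulo the radical $\rad A$ have the same characteristic polynomial, as one sees by filtering a fibre by powers of $\rad A$. If $\sEnd\,\G$ is trivial, then $A$ is the full matrix algebra and $\G$ is projectively trivial. We use the Krull--Schmidt theorem freely.

Every finite cover of $X$ is dominated, as a scheme over $X$, by $\Fr^e\circ g$ for some $e\geq0$ and some Galois cover $g\colon X'\to X$. Let $\Gamma$ be the Galois group of $g$, and let $I\subseteq\Gamma$ be generated by the elements having a fixed point. Then $\Gamma/I$ acts freely on $X'/I$, so $X'/I\to X$ is \'etale.

\begin{lemma}\label{lem:inertia}
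Let $A=\End(g^*\E)$. Then $I$ acts trivially on $A/\rad A$. It therefore fixes the isomorphism class of every direct summand of $g^*\E$.
\end{lemma}
\begin{proof}
The elements of $A$ vanishing at a point $x'$ have characteristic polynomial $t^r$. They form a nil ideal, which lies in $\rad A$. If $\gamma$ fixes $x'$, then $\gamma^*a-a$ belongs to this ideal for all $a\in A$. For the last assertion, idempotents congruent modulo $\rad A$ are conjugate.
\end{proof}

\subsection{Toric geometry}
We refer to \cite{CLS}. On a projective toric variety the nef cone is rational polyhedral, nef line bundles are globally generated, and numerically equivalent line bundles are isomorphic. We also need a standard fact about equivariant bundles; compare \cite{Kl}.

\begin{lemma}\label{lem:equiv}
If an equivariant bundle $\G$ on a projective toric variety splits, then it has a torus-invariant endomorphism with distinct eigenvalues.
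\end{lemma}
\begin{proof}
Let $T$ be the torus. A maximal torus of $\Aut(\G)\rtimes T$ containing $T$ meets $\Aut(\G)$ in a maximal torus of $\Aut(\G)$. The latter commutes with $T$ and contains a conjugate of the diagonal torus of a splitting.
\end{proof}

\section{The finite slice method}

The main result of this section is a more precise form of the implication (1)$\Rightarrow$(2) in Theorem~\ref{thm:split}.

\begin{theorem}\label{thm:cover}
Let $\theta\colon\F\to\Sym^d\E$ be a system, where $d$ is not a power of $p$. Then there are a finite cover $g\colon X'\to X$ and line bundles $L_i$ on $X'$ with
\[
g^*\E\cong L_1\oplus\dots\oplus L_r,\qquad g^*\F\cong L_1^d\oplus\dots\oplus L_r^d.
\]
\end{theorem}

We first prove three lemmas. Fix vector spaces $V$ and $W$ of dimension $r$. Let $R$ be the affine variety of homogeneous maps $f\colon V\to W$ of degree $d$ with $\Res(f)\neq0$. The group $G=\mathrm{GL}(V)\times\mathrm{GL}(W)$ acts by $(A,B)\cdot f=BfA^{-1}$. The first lemma is a variant of a weight count in \cite{AK}.

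\begin{lemma}\label{lem:weights}
If a torus in $G$ fixes $f\in R$, then its characters on $W$ are the $d$th powers of its characters on $V$, with multiplicities. If $d$ is a power of $p$ and $(A,B)$ fixes $f$, then the eigenvalues of $B$ are the $d$th powers of those of $A$, with multiplicities.
\end{lemma}
\begin{proof}
In the second case, replace $(A,B)$ by its semisimple part. In both cases $f$ maps each eigenspace $V_\chi$ finitely into $W_{\chi^d}$, and $\chi\mapsto\chi^d$ is injective. Since $\dim V=\dim W$, all the inequalities $\dim V_\chi\leq\dim W_{\chi^d}$ are equalities.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $\mathrm{SL}_2$ act linearly on $V$ and $W$, nontrivially on $V$. If some $f\in R$ is equivariant, then $d$ is a power of $p$.
\end{lemma}
\begin{proof}
Write $v_m\in V_m$ for the weight components of a vector $v$. Let $u(t)$ and $u^-(t)$ be the standard root subgroups, which raise and lower weights respectively. Let $n>0$ be the largest weight of $V$, and let $h\colon V_n\to W_{dn}$ be the restriction of $f$. A sum of $d$ weights of $V$ equals $dn$ only if each of them is $n$. Hence $f(v)_{dn}=h(v_n)$ for all $v$, and $h$ is finite and surjective.

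Consider the linear maps
\[
\alpha\colon V\to V_n[t],\ \ v\mapsto(u(t)v)_n,\qquad
\beta\colon W\to W_{dn}[t],\ \ w\mapsto(u(t)w)_{dn}.
\]
We have $\alpha(V_{n-2i})\subseteq V_nt^i$, and similarly for $\beta$. The images therefore have the form $\bigoplus_{i\geq0}A_it^i$ and $\bigoplus_{j\geq0}B_jt^j$, for subspaces $A_i\subseteq V_n$ and $B_j\subseteq W_{dn}$. Equivariance gives $\beta(f(v))=h(\alpha(v))$. As $f$ is surjective,
\begin{equation}\label{eq:AB}
h\Bigl(\bigoplus A_it^i\Bigr)=\bigoplus B_jt^j.
\end{equation}
Thus $\sum\dim B_j\leq\sum\dim A_i$. On the other hand $h(at^i)=h(a)t^{di}$, so $\dim B_{di}\geq\dim A_i$. It follows that
\begin{equation}\label{eq:dims}
\dim B_{di}=\dim A_i\ \text{ for all }i,\qquad B_j=0\ \text{ if }d\nmid j.
\end{equation}

Clearly $A_0=V_n$. The Weyl element $s=u^-(-1)u(1)u^-(-1)$ maps $V_{-n}$ onto $V_n$. The group $u^-$ fixes $V_{-n}$ and does not change components of weight $n$. So $(u(1)v)_n=sv$ for $v\in V_{-n}$, which shows that $A_n=V_n$.

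Let $i>0$ be least with $A_i=V_n$. For every $a\in V_n$, equation \eqref{eq:AB} shows that
\[
h(a+at^i)=h(a)(1+t^i)^d
\]
lies in $\bigoplus B_jt^j$. Suppose that $\binom dl\neq0$ in $k$ for some $0<l<d$. Then $B_{il}=W_{dn}$. By \eqref{eq:dims} we get $il=di'$ with $A_{i'}=V_n$. But $0<i'<i$, a contradiction. So all these binomial coefficients vanish, and $d$ is a power of $p$.
\end{proof}

The next lemma replaces the \'etale slice theorem. Its use of Zariski's main theorem is modelled on Luna's fundamental lemma \cite{Lu}. Recall that, in any characteristic, the points of the quotient of an affine variety by a reductive group correspond to the closed orbits.

\begin{lemma}\label{lem:slice}
Let $Z$ be an irreducible affine $G$-variety with $k[Z]^G=k$, and let $z$ lie in its unique closed orbit $O$. Suppose that the identity component $T$ of the reduced stabilizer $G_z$ is a torus. Then there is a $G$-variety $Z'$ with equivariant morphisms $Z'\to Z$ and $Z'\to G/T$, the first being finite and surjective.
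\end{lemma}
\begin{proof}
The reduced orbit $O$ is smooth of dimension $m=\dim G/T$. Since $T$ is linearly reductive, there are $T$-eigenfunctions $u_1,\dots,u_m\in k[Z]$ that restrict to local parameters of $O$ at $z$. Let $S$ be an irreducible component through $z$ of their common zero set. Then $S$ is $T$-stable, $\dim S\geq\dim Z-m$, and $z$ is isolated in $S\cap O$. The variety
\[
Y=\{(gT,y)\in G/T\times Z:\ g^{-1}y\in S\}
\]
is irreducible of dimension at least $\dim Z$. The finite set $G_z/T$ is open in the fibre of $Y\to Z$ over $z$. So the quasi-finite locus $Y^\circ$ of $Y\to Z$ is a nonempty $G$-stable open set, and it dominates $Z$.

Let $Y'$ be the normalization of $Y^\circ$, and let $Z'$ be the normalization of $Z$ in $k(Y)$. The action of $G$ lifts to both. By Zariski's main theorem, $Y'$ is a $G$-stable open subset of the affine variety $Z'$.

The preimage of $O$ in $Z'$ is closed. It is a finite union of orbits of dimension $m$, so each of them is closed. Every closed orbit of $Z'$ is among them, because a finite map is closed. Thus the irreducible variety $\Spec k[Z']^G$ has finitely many points, and hence only one. So the preimage of $O$ is the unique closed orbit of $Z'$. It meets $Y'$, and therefore lies in $Y'$. The closed $G$-stable set $Z'\smallsetminus Y'$ then contains no closed orbit, so it is empty. Hence $Z'=Y'$ maps to $G/T$.
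\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $P\to X$ be the principal $G$-bundle of frames of $\E^\vee$ and $\F^\vee$. The system defines an equivariant morphism $P\to R$. Let $Z$ be the closure of its image. Invariant functions on $Z$ give regular functions on $X$, so $k[Z]^G=k$.

Take $z$ in the closed orbit of $Z$. This orbit is affine, so the identity component $T$ of the reduced stabilizer is reductive \cite{R}. If $T$ were not a torus, there would be a nontrivial homomorphism $\mathrm{SL}_2\to T$. The action on $V$ would be nontrivial because $z\colon V\to W$ is surjective. This contradicts Lemma~\ref{lem:sl2}, so $T$ is a torus.

Take $Z'$ from Lemma~\ref{lem:slice}. The system is a section of the associated bundle $P\times^GZ\to X$. Pull back the finite surjection $P\times^GZ'\to P\times^GZ$ along this section, and let $X'$ be the normalization of a component dominating $X$. Then $X'$ maps to $P\times^G(G/T)$ over $X$. So the structure group of $P$ reduces to $T$ on $X'$, and Lemma~\ref{lem:weights} gives the two decompositions.
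\end{proof}

We now prove the converse.

\begin{proposition}
If $\E$ splits on a finite cover, then there is a system $\F\to\Sym^d\E$ with $d$ not a power of $p$.
\end{proposition}
\begin{proof}
The natural map $\Fr^{e*}\E\to\Sym^{p^e}\E$ is a system, and systems can be composed. So we may assume that $g^*\E=\bigoplus_LL^{\oplus m_L}$ on a Galois cover $g\colon X'\to X$, with the $L$ pairwise non-isomorphic. Let $U_L$ be the quotient of $\Hom(L,g^*\E)$ by the subspace of maps without a left inverse. It has dimension $m_L$. A map $\bigoplus L^{\oplus m_L}\to g^*\E$ whose components give a basis of every $U_L$ is invertible modulo the radical, and hence is an isomorphism.

Fix a multiple $d$ of $|\Gamma|$ that is not a power of $p$. Choose one $L$ in each $\Gamma$-orbit of summands, with stabilizer $\Gamma_L$. By Lemma~\ref{lem:inertia}, the map $h\colon X'/\Gamma_L\to X$ is \'etale. Each element of $\Gamma_L$ acts on $U_L$, up to a scalar. Choose general $s_1,\dots,s_{m_L}\in\Hom(L,g^*\E)$, so that $\gamma_1^*s_1,\dots,\gamma_{m_L}^*s_{m_L}$ is a basis of $U_L$ for all choices of $\gamma_j\in\Gamma_L$.

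The norm $\prod_{\gamma\in\Gamma_L}\gamma^*s_j$ descends to $X'/\Gamma_L$. A suitable power of it is a map $M\to h^*\Sym^d\E$, with $M$ a line bundle. Taking the trace gives $h_*M\to\Sym^d\E$. Summing over $j$ and over the orbits, we get $\F\to\Sym^d\E$ with $\F$ of rank $r$. On $X'$ this map consists of $r$ products of linear forms. By construction, any choice of one factor from each product is a basis at every point. So the products have no common zero.
\end{proof}

\section{Descending a splitting}

\subsection{Degrees prime to the characteristic}
Here the derivative of the resultant provides a higher-rank version of the Tschirnhaus transformation.

\begin{lemma}\label{lem:tsch}
Let $\theta\colon\F\to\Sym^d\E$ be a system with $d\geq2$ prime to $p$. Let $\E'\subset\E$ and $\F'\subset\F$ be nonzero proper subbundles of equal rank with $\theta(\F')\subseteq\Sym^d\E'$. Then the induced maps $\F'\to\Sym^d\E'$ and $\F/\F'\to\Sym^d(\E/\E')$ are systems, and $\E\cong\E'\oplus\E/\E'$.
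\end{lemma}
\begin{proof}
A common zero of the forms on the quotient is a common zero of $\theta$, so the second map is a system. The composite $\E_x^\vee\to\F_x^\vee\to\F_x'^\vee$ has fibres of dimension $b=r-\operatorname{rank}\E'$, and it factors through $\E_x'^\vee$. So the first map is a system too.

Locally choose a basis $x_i$ of $\E'$ and lifts $y_1,\dots,y_b$ of a basis of $\E/\E'$. On lifts of a basis of $\F/\F'$, the map $\theta$ is a $b$-tuple
\[
\bar f(y)+\sum_ix_ih_i(y)+(\text{terms of degree at least $2$ in }x).
\]
Since $d\geq2$, the tuples $\bar f$ and $h_i$ do not depend on the lifts chosen in $\F$. Let $\delta$ be the logarithmic differential of the resultant at $\bar f$. It is a linear functional on $b$-tuples of forms of degree $d$ in $y$. Differentiating \eqref{eq:res} shows that $\delta(y_j\,\partial\bar f/\partial y_l)$ equals $d^b$ if $j=l$ and $0$ otherwise.

The substitution $y_l\mapsto y_l+\sum_ic_{li}x_i$ adds $\sum_lc_{li}\,\partial\bar f/\partial y_l$ to $h_i$. It therefore adds $d^bc_{ji}$ to $\delta(y_jh_i)$. So exactly one local complement of $\E'$ satisfies $\delta(y_jh_i)=0$ for all $i,j$. By \eqref{eq:res} this condition is independent of the bases, and the local complements glue.
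\end{proof}

\begin{proposition}
If $\F\to\Sym^d\E$ is a system with $d\geq2$ prime to $p$, then some $\Fr^{e*}\E$ splits on a finite \'etale cover.
\end{proposition}
\begin{proof}
After a Frobenius pullback, the cover $g$ of Theorem~\ref{thm:cover} may be taken Galois. We show by induction on the rank that $\E$ splits on $X'/I$. Measure degrees by the pullback of an ample class on $X$. A nonzero map between line bundles cannot lower the degree, and it is an isomorphism if the degrees agree.

If all $L_i$ have the same degree, then $\End(g^*\E)$ is semisimple. By Lemma~\ref{lem:inertia}, $I$ acts trivially on it. An endomorphism with distinct eigenvalues therefore descends to $X'/I$.

Otherwise, take the sum of the $L_i$ of largest degree, and the sum of the corresponding $L_i^d$. These subbundles are $\Gamma$-stable. They give $\Gamma$-invariant maps to Grassmann bundles over $X$, so they descend to subbundles $\E'\subset\E$ and $\F'\subset\F$. Comparing degrees gives $\theta(\F')\subseteq\Sym^d\E'$. Now apply Lemma~\ref{lem:tsch}, and the inductive hypothesis for $\E'$ and $\E/\E'$.
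\end{proof}

\subsection{Toric and globally $F$-regular bases}
Recall that $X$ is \emph{globally $F$-regular} if, for every effective divisor $D$, the map $\OO_X\to\Fr^e_*\OO_X(D)$ splits for some $e\geq1$. Smooth projective toric varieties and flag varieties have this property \cite{S}. The following completes the proof of Theorem~\ref{thm:split}.

\begin{proposition}\label{prop:descent}
Let $X$ be toric, or let $X$ be smooth, separably rationally connected and, if $p>1$, globally $F$-regular. A bundle $\E$ that splits on a finite cover of $X$ splits on $X$.
\end{proposition}
\begin{proof}
Pulling back to a projective toric resolution does not change $\End(\E)$, so it suffices to treat the second case. Choose $e$ so that $\G=\Fr^{e*}\E$ splits on a Galois cover $g\colon X'\to X$. Smooth projective separably rationally connected varieties are simply connected, by a theorem of Koll\'ar; see \cite{D}. Hence $I=\Gamma$.

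There is an $\OO_X$-linear map $\tau\colon g_*\OO_{X'}\to\OO_X$ with $\tau(1)=1$. For $p=1$, use the normalized trace. For $p>1$, a linear retraction $k(X')\to k(X)$ sends $g_*\OO_{X'}$ into some $\OO_X(D)$, and we take a composite
\[
g_*\OO_{X'}\to\Fr^l_*g_*\OO_{X'}\to\Fr^l_*\OO_X(D)\to\OO_X.
\]
Let $a\in\End(g^*\G)=H^0(\sEnd\,\G\otimes g_*\OO_{X'})$ have distinct eigenvalues, and put $b=(1\otimes\tau)(a)\in\End(\G)$. Take $x'$ above a point $x$ over which $g$ is \'etale. Then $b(x)$ is the value at $x'$ of $\sum_\gamma c_\gamma\gamma^*a$, for constants with $\sum c_\gamma=1$. By Lemma~\ref{lem:inertia}, this element is congruent to $a$ modulo the radical. So $b$ has distinct eigenvalues, and $\G$ splits.

It remains to show, for $p>1$, that $\E$ splits if $\Fr^*\E=\bigoplus M_i$ does. Fix a very free rational curve, and let $M_1$ have the largest degree on it. Its very free deformations cover a dense subset of $X$, and $\Omega_X$ is negative on them. Hence $\Hom(M_1,M_j\otimes\Omega_X)=0$ for all $j$. So the canonical connection on $\Fr^*\E$ preserves $M_1$. By Cartier descent, $M_1=\Fr^*L$ for a line subbundle $L\subset\E$.

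The class of the extension $0\to L\to\E\to\E/L\to0$ is killed by $\Fr^*$. It vanishes, because $\OO_X\to\Fr_*\OO_X$ splits. Induction on the rank finishes the proof.
\end{proof}

\subsection{Examples}
Let $p>1$. The first example uses Artin--Schreier endomorphisms of the kind studied by Nakayama \cite{N}.

\begin{example}\label{ex:AS}
Let $X$ be the blowup of $\PP^2$ at $[1:0:0]$ and $[0:1:0]$. Let $D_1,D_2$ be the exceptional curves, and let $D_3$ be the strict transform of the line $z=0$. The separable map
\[
[x^p-xz^{p-1}:y^p-yz^{p-1}:z^p]
\]
lifts to an endomorphism $\varphi$ of $X$ with $\varphi^*D_i=pD_i$. The cokernel $\N$ of $\OO_X\to\bigoplus_i\OO_X(D_i)$ is an equivariant bundle of rank two, and $\varphi^*\N\cong\Fr^*\N$.

Off $D_3$ we have $\N=\OO(D_1)\oplus\OO(D_2)$, and there is no nonzero torus-invariant map between these summands. The same holds off $D_1$ and off $D_2$. So an invariant endomorphism of $\N$ preserves three distinct lines in a general fibre, and is scalar. By Lemma~\ref{lem:equiv}, $\N$ does not split.

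Twist $\N$ by a line bundle so negative that there is a generically invertible map $A\colon\Fr^*\N\to\N$. We still have $\varphi^*\N\cong\Fr^*\N$, since the $D_i$ generate $\Pic X$. Put $\E=\OO_Xt\oplus\N$, and let $\iota\colon\Fr^*\N\to\Sym^p\N$ be the natural map. The formulas
\[
t\mapsto t^p,\qquad w\mapsto\iota(w)+t^{p-1}A(w)
\]
define a system $\varphi^*\E\to\Sym^p\E$. On the chart $t=1$, its differential along the fibres is the transpose of $A$. So $\PP(\E)$ has a separable endomorphism of relative degree $p$, although $\E$ splits on no finite cover.
\end{example}

\begin{example}\label{ex:Kummer}
Let $p\geq3$, let $C$ be an ordinary elliptic curve, and let $X=(C\times C)/\{\pm1\}$. This normal surface is simply connected, since its minimal resolution is a K3 surface. Let $h\colon X\to C/\{\pm1\}=\PP^1$ be induced by the second projection, and put $L=h^*\OO(2)$.

A generator $\eta\in H^1(C,\OO_C)$ and the Weierstrass coordinate $y\in H^0(C,\OO_C(4[0]))$ are both odd. So $\eta\otimes y$ is a class in $H^1(X,L)$, and it defines an extension
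\[
0\to L\to\E\to\OO_X\to0.
\]
On a general fibre $C$ of $h$, every $\Fr^{e*}\E$ is the nontrivial extension of $\OO_C$ by $\OO_C$, which is indecomposable. Thus no Frobenius pullback of $\E$ splits on an \'etale cover.

The endomorphism of $X$ induced by $[p]\times\mathrm{id}$ has degree $p^2$ and kills the extension class. Taking the norm of a lift of $1$ gives $s\in H^0(\Sym^{p^2}\E)$ with image $1$ in $\OO_X$. Then $L^{4p^2}\subset\Sym^{4p^2}\E$ and $s^4$ form a system. If $\varphi$ is induced by $[2p]\times[2p]$, then $\varphi^*\E\cong L^{4p^2}\oplus\OO_X$. Hence $\PP(\E)$ has a based endomorphism of relative degree $4p^2$.
\end{example}

\begin{example}\label{ex:ss}
Let $X$ be a supersingular elliptic curve, and let $\E$ be the nontrivial extension of $\OO_X$ by $\OO_X$. Frobenius kills its class, so $\PP(\E)$ is associated to an $\alpha_p$-torsor acting by translations on $\PP^1$. The map $x\mapsto x+x^{-p}$ commutes with these translations and gives an endomorphism of relative degree $p+1$. Connected \'etale covers of $X$ have degree prime to $p$, so none of them splits $\E$.
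\end{example}

\section{Dynamical degrees of based maps}

A bundle is \emph{numerically flat} if it and its dual are nef. This can be checked on a finite cover. We use two results of Langer.
\begin{itemize}
\item Numerically flat bundles on $X$, with the fibre functor at a point $x$, form a neutral Tannakian category \cite{L1}. They are the bundles associated to a torsor under its group scheme $\pi_1^S(X,x)$. In particular, any bundle associated to the frame bundle of a pair of numerically flat bundles is numerically flat.
\item Numerically flat bundles of a given rank on a normal projective variety form a bounded family \cite[Theorem~1.1]{L2}.
\end{itemize}

\subsection{A dynamical Lange--Stuhler theorem}
Let $p>1$. Lange and Stuhler \cite{LSt} proved that a bundle with $\Fr^{e*}\cS\cong\cS$ for some $e\geq1$ is trivial on a finite \'etale cover. We allow a twist by an endomorphism of small dynamical degree.

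\begin{theorem}\label{thm:LS}
Let $\varphi$ be a surjective endomorphism of $X$, and let $q=p^e>\lambda_1(\varphi)$. If $\cS$ is numerically flat and $\varphi^*\cS\cong\Fr^{e*}\cS$, then some Frobenius pullback of $\cS$ is trivial on a finite \'etale cover.
\end{theorem}
\begin{proof}
By \cite{LSt}, it suffices to show that two of the bundles $\cS_i=\Fr^{i*}\cS$, $i\geq0$, are isomorphic. Let $\rho$ be their rank and $H$ an ample line bundle.

\emph{Step 1: a test curve.} If $\dim X\geq2$, the Enriques--Severi--Zariski lemma applies uniformly to the bounded family of numerically flat bundles $\G$ of rank $\rho^2$. It gives $H^0(\G\otimes H^{-m})=H^1(\G\otimes H^{-m})=0$ for $m\gg0$. So restriction to a general member of $|mH|$, which is a normal variety, preserves $H^0(\G)$. Repeating this, we find a smooth curve $Y\subseteq X$ with
\[
\Hom_X(\cS_i,\cS_j)=\Hom_Y(\cS_i|_Y,\cS_j|_Y)\quad\text{for all }i,j.
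\]
It is therefore enough to find an isomorphism on $Y$.

\emph{Step 2: a family.} By boundedness, all $\cS_i$ occur in a family $\U$ of vector bundles over an affine scheme of finite type. Replace that scheme by the scheme of isomorphisms $(\varphi\times1)^*\U\cong\Fr^{e*}\U$, which is again affine of finite type. Every $\cS_i$ still occurs, since $\Fr$ commutes with all morphisms. Two of them, $\cS_i$ and $\cS_j$ with $i<j$, occur on the same irreducible component. Join the two points by an irreducible curve and normalize it. We obtain a smooth connected affine curve $C$ and a bundle $\U$ on $X\times C$, with fibres $\cS_i,\cS_j$ at points $c_1,c_2$, such that
\begin{equation}\label{eq:two}
\U_n:=(\varphi^n\times1)^*\U\cong\Fr^{en*}\U\qquad\text{for all }n.
\end{equation}

Fix $c\in\{c_1,c_2\}$ and a local parameter $t$ at $c$. Put $\V=\U_n|_{Y\times\{c\}}$. We claim that, for $n\gg0$, we have $\U_n|_{Y\times\{c'\}}\cong\V$ for all $c'$ in a neighbourhood of $c$. The neighbourhoods of $c_1$ and $c_2$ meet, so the claim gives $\cS_{en+i}|_Y\cong\cS_{en+j}|_Y$ and proves the theorem.

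\emph{Step 3: a bound from $\varphi$.} Fix a presentation
\[
(H^{-b})^{\oplus l'}\to(H^{-a})^{\oplus l}\to\U^\vee\to0
\]
on $X\times C$, with $a\geq0$. Its entries lie in $H^0(X,H^{b-a})\otimes H^0(\overline C,\OO(D))$, for some effective divisor $D$ on the completion $\overline C$, supported outside $C$.

Pull the presentation back to $Y\times C$ by $\varphi^n\times1$, dualize, tensor with $\V^\vee$, and take sections along $Y$. This gives a matrix $M_n$ with entries in $H^0(\overline C,\OO(D))$ such that
\[
\Hom_{Y\times\Spec B}(\V\otimes_kB,\ \U_n|_{Y\times\Spec B})=\ker(M_n\otimes B)
\]
for every $k[C]$-algebra $B$. Since $\V$ is numerically flat, the number of columns of $M_n$ is
\[
l\cdot h^0(Y,\V^\vee\otimes\varphi^{n*}H^a)\leq l\rho\,\bigl(a\,(\varphi^{n*}H\cdot Y)+1\bigr)=o(q^n).
\]
A nonzero $s\times s$ minor vanishes at $c$ to order at most $s\deg D$. So for $n\gg0$, every nonzero entry in the Smith normal form of $M_n$ over $\OO_{C,c}$ has valuation less than $q^n$. Consequently, any vector in the kernel of $M_n$ modulo $t^{q^n}$ agrees modulo $t$ with a vector in its kernel over $\OO_{C,c}$.

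\emph{Step 4: constancy from Frobenius.} The map $\Fr^{en}$ of $Y\times\Spec k[t]/(t^{q^n})$ factors through the projection to $Y$. By \eqref{eq:two}, the family $\U_n$ is therefore constant modulo $t^{q^n}$. So the identity of $\V$ extends to a kernel vector modulo $t^{q^n}$. By Step~3 it extends to a homomorphism over a neighbourhood of $c$. Since $Y$ is proper, this is an isomorphism over a smaller neighbourhood, which proves the claim.
\end{proof}

\subsection{Comparison with the base map}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that $\lambda_1(\psi)\neq\lambda_1(\varphi)$. By \eqref{eq:xi}, we have $d>\lambda_1(\varphi)$. Choose $H$ with $\xi+\pi^*H$ ample. The classes $d^{-n}\psi^{n*}(\xi+\pi^*H)$ converge to $\xi$, so $\xi$ is nef.

Let $\theta\colon\F\to\Sym^d\E$ be the system of $\psi$. On some finite cover, $\det\E$ has an $r$th root $M$. There, $\E\otimes M^{-1}$ and $\F\otimes M^{-d}$ have torsion determinants. They are nef, because $\xi$ and its pullback to $\PP(\varphi^*\E)$ are nef. Hence both are numerically flat. In particular $\sEnd\,\E$ is numerically flat on $X$.

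\underline{Case 1}: $d$ is not a power of $p$.

Let $K=k(X)$, and let $\overline X$ be the normalization of $X$ in $\overline K$. By taking norms, one sees that $\Pic(X')_\Q$ embeds in $\Pic(\overline X)_\Q$ for every intermediate finite cover $X'$. Extend $\varphi^*\colon K\to K$ to an automorphism $\sigma$ of $\overline K$. It acts on $\overline X$, because $\varphi$ is finite.

With the $L_i$ of Theorem~\ref{thm:cover}, put
\[
\Lambda=\{L_i\otimes L_j^{-1}\}\subset\Pic(\overline X)_\Q.
\]
This finite set depends only on $\E$, so it is stable under $\Aut(\overline K/K)$. The same set formed from $\varphi^*\E$ is $\sigma\Lambda$. The decomposition of $\F$ in Theorem~\ref{thm:cover} thus gives $\sigma\Lambda=d\Lambda$.

Let $\Gamma_1\subseteq\Aut(\overline K/K)$ be the pointwise stabilizer of $\Lambda$, and let $K_1/K$ be the corresponding finite separable extension. Since $\sigma K\subseteq K$ and $\sigma\Lambda=d\Lambda$, we have $\sigma^{-1}\Gamma_1\sigma\subseteq\Gamma_1$. Hence $\sigma K_1\subseteq K_1$, and $\varphi$ lifts to an endomorphism $\varphi_1$ of the normalization $X_1$ of $X$ in $K_1$. By taking norms again, $\Lambda\subset\Pic(X_1)_\Q$. The elements of $\Lambda$ are numerically trivial, as they come from summands of $\sEnd\,\E$. They are permuted by $d^{-1}\varphi_1^*$, so some $\varphi_1^{m*}$ multiplies each of them by $d^m$.

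Suppose that $\Lambda\neq\{0\}$. Then the kernel of $\varphi_1^{m*}-d^m$ on the abelian variety $\Pic^0(X_1)_{\mathrm{red}}$ is infinite, so it contains an abelian subvariety $B\neq0$. The Poincar\'e bundle gives a nonconstant map $\alpha\colon X_1\to B^\vee$ such that $\alpha\circ\varphi_1^m$ and $d^m\alpha$ differ by a translation. The pullback under $\alpha$ of an ample class is then an eigenvector of $\varphi_1^{m*}$ with eigenvalue $d^{2m}$. This contradicts $\lambda_1(\varphi_1)=\lambda_1(\varphi)<d$. So all $L_i\otimes L_j^{-1}$ are torsion, and they become trivial on a further finite cover.

\underline{Case 2}: $d=p^e$. Here $p>1$ and $e\geq1$.

Let $\overline G=G/\{(t,t^d):t\in\mathbb G_m\}$. The principal $\overline G$-bundle induced by the frames of $\E^\vee$ and $\F^\vee$ is unchanged by the twists by $M$ above. So all its associated vector bundles are numerically flat. Tannaka duality gives a homomorphism $\pi_1^S(X,x)\to\overline G$, whose image is a closed subgroup scheme $J$. The representations of $J$ form a full tensor subcategory of the numerically flat bundles, closed under subquotients. The modules $\End V$ and $\End W$ correspond to $\sEnd\,\E$ and $\varphi^*\sEnd\,\E$. The Frobenius twist $U\mapsto U^{(p)}$ corresponds to $\Fr^*$, since both are given by the image of $(U^{\otimes p})^{\mathfrak S_p}\to\Sym^pU$.

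As $\theta$ is a global section, $J$ fixes $f_x$. By Lemma~\ref{lem:weights}, each element of $J(k)$ has the same characteristic polynomial on $\End W$ and on $(\End V)^{(d)}$. By the Brauer--Nesbitt theorem, these two $J_{\mathrm{red}}$-modules have the same composition factors.

Choose $m$ so that $p^m$th powers kill the nilradical of $k[J]$. Then $U\mapsto U^{(p^m)}$ is an exact functor from $J_{\mathrm{red}}$-modules to $J$-modules, and it preserves simplicity. Apply it to the composition factors of $\End V$, and let $\G_1,\dots,\G_s$ be the resulting bundles. They are the composition factors of $\Fr^{m*}\sEnd\,\E$. By the previous paragraph, the composition factors of $\varphi^*\Fr^{m*}\sEnd\,\E$ are the $s$ bundles $\Fr^{e*}\G_i$. But this bundle also has a filtration with the $s$ nonzero quotients $\varphi^*\G_i$. By the Jordan--H\"older theorem, $\cS=\bigoplus\G_i$ satisfies $\varphi^*\cS\cong\Fr^{e*}\cS$.

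By Theorem~\ref{thm:LS}, $\sEnd\,\E$ becomes an iterated extension of trivial bundles on a finite cover. On a projective variety, a class in the finite-dimensional space $H^1(\OO)$ is killed by a monic polynomial in Frobenius. It therefore comes from a torsor under a finite subgroup scheme of $\mathbb G_a$, and dies on a finite cover. So $\sEnd\,\E$ is trivial on a finite cover, and $\E$ is projectively trivial there.

Finally, let $X$ be toric and let $\E$ be projectively trivial on a finite cover. Then $\E$ splits by Proposition~\ref{prop:descent}. Its summands are numerically equivalent, and hence isomorphic.
\end{proof}

\subsection{Arithmetic degrees}

\begin{proof}[Proof of Corollary~\ref{cor:KSC}]
One always has $\limsup h(\psi^n(P))^{1/n}\leq\lambda_1(\psi)$. See \cite[Proposition~3.11]{JSXZ} over $\overline\Q$ and \cite[Proposition~2.10]{X} over function fields. So only the lower bound is needed. If $\lambda_1(\psi)=\lambda_1(\varphi)$, it follows from the conjecture for $\varphi$ at the point $\pi(P)$.

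The lower bound also holds for any endomorphism $f$ with a semiample class $D\not\equiv0$ such that $f^*D\sim_\Q\lambda_1(f)D$. Indeed, we may assume $\lambda_1(f)>1$. Then $f$ descends to a polarized endomorphism of the positive-dimensional variety defined by $D$. A dense orbit has infinite image there. By Northcott's theorem its canonical height is positive, which gives the bound.

If $\lambda_1(\psi)>\lambda_1(\varphi)$, then by Theorem~\ref{thm:degree} the class $\xi$ pulls back to $\OO_{\PP^{r-1}}(r)$ on a finite cover $X'\times\PP^{r-1}$ of $\PP(\E)$. Taking norms of sections shows that $\xi$ is semiample. By \eqref{eq:xi} we may take $D=\xi$.

Now let $X$ be toric. The conjecture may be checked on an iterate. So we can assume that $\psi$ is based and that $\varphi^*$ fixes each ray of the nef cone of $X$. As in \cite{M}, the generator of one of these rays serves as $D$ for $\varphi$. The conjecture thus holds for $\varphi$, and hence for $\psi$.
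\end{proof}

\section{Bundles on a smooth toric variety}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Fix $m\geq2$ prime to $p$. In case (1), $\PP(\E)$ is toric and has the multiplication map $[m]$. In case (2), it is a product with factor $X''$, and we use $\mathrm{id}\times[m]$.

Conversely, suppose that $\E$ does not split and that $\deg\psi$ is not a power of $p$. After iteration, $\psi$ is based and $\varphi^*$ fixes every ray of the nef cone. So $\varphi^*$ is diagonalizable. Let $q_1,\dots,q_s$ be its distinct eigenvalues, which are positive integers. Let $H_i$ be the sum of the generators of the nef rays with eigenvalue $q_i$, and let $X\to X_i$ be the toric contraction defined by $H_i$.

We first show that $X=\prod X_i$. Let $a_j$ be the relative dimension of the image of $X$ in $X_1\times\dots\times X_j$ over its image in $X_1\times\dots\times X_{j-1}$. Then $H_1^{a_1}\cdots H_s^{a_s}>0$, and pulling back gives $\deg\varphi=\prod q_j^{a_j}$. Interchanging two adjacent indices affects only their two exponents, and preserves their sum. Since the $q_j$ are distinct, it changes neither exponent. So the $a_j$ are independent of the ordering, and $a_j=\dim X_j$.

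The toric map $X\to\prod X_i$ is finite, since $\sum H_i$ is ample. It is surjective by this dimension count. Hence it identifies the fan of $X$ with the product fan. The generators of a maximal cone form a basis of $N$, so the lattice decomposes too. Thus $X=\prod X_i$.

By Theorem~\ref{thm:split}, $d$ is a power of $p$. Since $\deg\psi=d^{r-1}\prod q_j^{a_j}$ is not, some $q_i$ differs from $d$. Put $X''=X_i$, and let $X'$ be the product of the other factors.

Let $\mathcal C$ be the set of irreducible curves $C\subset\PP(\E)$ such that $\pi_*C$ is a nonzero $q_i$-eigenvector of $\varphi_*$. Since $\varphi_*$ is invertible, $C\mapsto\psi(C)$ maps $\mathcal C$ onto itself. For $H$ ample on $X$, the function
\[
\mu(C)=\frac{\xi\cdot C}{\pi^*H\cdot C}
\]
is bounded below on $\mathcal C$. By \eqref{eq:xi} it satisfies $\mu(\psi(C))=(d/q_i)\mu(C)$. As $d\neq q_i$, its infimum is zero.

Curves in a slice $\{x\}\times X''$ are orthogonal to every $H_j$ with $j\neq i$, so their classes are $q_i$-eigenvectors. Hence $\xi$ is nef over every slice. It follows that $\sEnd\,\E$ is trivial on every rational curve in a slice. A bundle with this property on a smooth projective separably rationally connected variety is trivial, by Biswas and dos Santos \cite{BS}. So $\E$ restricts to $L^{\oplus r}$ on each slice. The line bundle $L$ does not depend on $x$, because $\Pic X''$ is discrete and torsion-free. By cohomology and base change, $\E\otimes L^{-1}$ is pulled back from $X'$.
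\end{proof}

\subsection{The tangent and cotangent bundles}

\begin{proof}[Proof of Corollary~\ref{cor:tangent}]
Both conditions in Theorem~\ref{thm:toric} are invariant under duality, so we take $\E=T_X$. In case (2), the bundle $T_{X''}\oplus\OO^{\oplus\dim X'}$ is projectively trivial. Since $T_{X''}$ is not trivial, $X'$ is a point and $T_X$ splits. So we only have to decide when $T_X$ splits.

On the open orbit, a torus-invariant endomorphism of $T_X$ is a linear endomorphism $a$ of the Lie algebra $N\otimes k$. Take a maximal cone with generators $v_1,\dots,v_n$ and dual coordinates $x_1,\dots,x_n$. Then $\partial/\partial x_i=x_i^{-1}v_i$. If $a(v_i)=\sum_ja_{ji}v_j$, then
\[
a\Bigl(\frac{\partial}{\partial x_i}\Bigr)=\sum_ja_{ji}\frac{x_j}{x_i}\frac{\partial}{\partial x_j}.
\]
So $a$ extends to $X$ exactly when every ray generator is an eigenvector of $a$. Such an $a$ with $n$ distinct eigenvalues exists exactly when the ray generators lie on $n$ lines. By Lemma~\ref{lem:equiv}, this is the condition for $T_X$ to split.
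\end{proof}

\end{document}
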